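\documentclass[11pt,letterpaper]{amsart}

\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bignorm}[1]{\big\lVert#1\big\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\leg}[2]{({#1}\!\mid\!{#2})}

\begin{document}

\title{Littlewood completions of the Jacobi symbol\\ for all odd square-free moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
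For odd square-free $n$, consider the polynomials of degree $n-1$ with coefficients $\pm1$ that agree with a shift of the Jacobi symbol modulo $n$ wherever this symbol is nonzero. Jedwab and Schmidt determined the typical and the best asymptotic merit factor of these polynomials, assuming that the least prime factor of $n$ grows faster than $(\log n)^7$. We give asymptotic formulas that need no hypothesis on the prime factors, and show that their conclusions hold if and only if $\phi(n)/n\to1$. A new explicit choice of the free coefficients attains asymptotic merit factor $6$ whenever the least prime factor tends to infinity. The best merit factor is always $O((n/\phi(n))^2)$. Using the recently established existence of flat Littlewood polynomials, we prove that it tends to infinity if and only if $\phi(n)/n\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(x):=e^{2\pi ix}$, and let $\norm{A}_q:=\big(\int_0^1\abs{A(e(\theta))}^q\,d\theta\big)^{1/q}$ be the $L_q$ norm of a polynomial $A$. A \emph{Littlewood polynomial of length $t$} is a polynomial of degree $t-1$ with all coefficients in $\{-1,+1\}$. Littlewood~\cite{Littlewood} asked how small the $L_4$ norm of such a polynomial can be, or equivalently how large its \emph{merit factor}
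\[
F(A):=\frac{\norm{A}_2^4}{\norm{A}_4^4-\norm{A}_2^4}
\]
can be. Polynomials built from quadratic characters gave the asymptotic merit factors $6$~\cite{HJ} and $6.342\dots$~\cite{JKS1}. A recent preprint shows by different means that the merit factor is unbounded.

\begin{theorem}[OpenAI~\cite{OpenAI}]
\label{thm:flat}
For each positive integer $L$ there is a Littlewood polynomial $P$ of length $L$ such that $\max_{\abs z=1}\abs{P(z)}=(1+o(1))L^{1/2}$ as $L\to\infty$.
\end{theorem}

This paper is about Littlewood polynomials whose coefficients are partly prescribed by a quadratic character. The letter $n$ always denotes an odd square-free integer greater than $1$, with least prime factor $p_n$ and with $\w(n)$ prime factors. In terms of the Jacobi symbol, put
\[
J(z):=\sum_{j=0}^{n-1}\leg{j}{n}\,z^j\qquad\text{and}\qquad X(z):=\sum_{j=0}^{n-1}\big(j\,\big|\,\tfrac{n}{\gcd(j,n)}\big)\,z^j.
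\]
Given $A(z)=\sum_{j=0}^{n-1}a(j)z^j$, extend $a$ to $\Z$ with period $n$. For real $r$ and $T>0$, define
\[
A_{r,T}(z):=\sum_{j=0}^{\lfloor nT\rfloor-1}a(j+\lfloor nr\rfloor)\,z^j,
\]
so that $A_r:=A_{r,1}$ is a rotation of $A$. A \emph{completion} of $J_{r,T}$ is a Littlewood polynomial of length $\lfloor nT\rfloor$ obtained by replacing each zero coefficient of $J_{r,T}$ by $+1$ or $-1$. One example is $X_{r,T}$. We write $F_n^*(r)$ for the largest merit factor among the $2^{n-\phi(n)}$ completions of $J_r$. With $x_+:=\max(x,0)$, define $g$ by
\[
T^2\bigg(1+\frac1{g(r,T)}\bigg)=2\sum_{m\in\Z}(T-\abs m)_+^2+\sum_{m\in\Z}(T-\abs{2r+T-m})_+^2-\frac{4T^3}{3},
\]
and put $f(r):=g(r,1)$. The function $f$ has period $\frac12$, and $1/f(r)=\frac16+8(r-\frac14)^2$ for $0\le r\le\frac12$. The maximum of $g$ is $6.342\dots$~\cite{JKS1}.

\begin{theorem}[Jedwab and Schmidt~\cite{JS}]
\label{thm:js}
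Let $n\to\infty$ in such a way that $(\log n)^7/p_n\to0$, and let $r$ be real. Then
\begin{enumerate}[label={\rm(\alph*)}]
\item $F(J_r)\to f(r)$;
\item $F(A)\to f(r)$ in probability, where $A$ is a uniformly random completion of $J_r$;
\item $F(X_r)\to f(r)$;
\item $\limsup F_n^*(r)\le f(r)$.
\end{enumerate}
\end{theorem}

The hypothesis confines $n$ to a set of density zero. We find the exact condition for each of the four conclusions, and describe what happens when that condition fails.

\section{Results}

Put $\rho(m):=\phi(m)/m$ and $\rho:=\rho(n)$. The letters $p$ and $q$ denote odd primes from now on. Implied constants may depend on $T$ and on an arbitrary $\e>0$, but not on $n$ or $r$. For an integer $h\ne0$, let
\[
w_T(h):=\int_{-T}^T(T-\abs y)^2e(hy)\,dy=\frac{T}{\pi^2h^2}-\frac{\sin(2\pi hT)}{2\pi^3h^3},
\]
and for bounded functions $\alpha$ and $\beta$ on $\Z$, let
\[
\Phi_{r,T}(\alpha,\beta):=\frac{2T^3}{3}\,\alpha(0)+\sum_{h\ne0}w_T(h)\Big(2\alpha(h)+\beta(h)\,e\big((2r+T)h\big)\Big).
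\]
By Poisson summation,
\begin{equation}
\Phi_{r,T}(1,1)=T^2\big(1+1/g(r,T)\big).   \label{eqn:Phi11}
\end{equation}

Our first three theorems replace parts (a), (b), and (c) of Theorem~\ref{thm:js} by formulas that are valid for all $n$.

\begin{theorem}
\label{thm:J}
Let $\sigma_n(h)$ be the product over $p\mid n$ of $1-1/p$ if $p\mid h$, and of $1-2/p$ if $p\nmid h$. Then
\[
\frac{\norm{J_{r,T}}_4^4}{n^2}=\Phi_{r,T}(\sigma_n,\sigma_n)+O(n^{-1/2+\e}).
\]
For $T=1$ the main term is
\begin{equation}
\Phi_{r,1}(\sigma_n,\sigma_n)=\frac{2\rho}{3}+\sum_{d\mid n}\frac1{d^3}\bigg(\frac13+\frac1{f(dr)}\bigg)\prod_{p\mid n/d}\bigg(1-\frac2p\bigg).   \label{eqn:divisor}
\end{equation}
\end{theorem}

For example, if $p_n\to\infty$, then $1/F(J_r)=1/f(r)+\frac23(\rho^{-1}-1)+o(1)$.

\begin{theorem}
\label{thm:random}
Let $A$ be a uniformly random completion of $J_{r,T}$. Then, as $n\to\infty$,
\[
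\frac1{F(A)}-\bigg(1-\rho^2+\frac{\rho^2}{F(J_{r,T})}\bigg)\to0\quad\text{in probability}.
\]
\end{theorem}

\begin{theorem}
\label{thm:X}
Let $\alpha=\prod_{p\mid n}\alpha_p$ and $\beta=\prod_{p\mid n}\beta_p$, where the factors are given by the following table, in which $\lambda=\leg{hn/p}{p}$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & p\equiv1\pmod4 & p\equiv3\pmod4\\ \hline
\alpha_p(h)=\beta_p(h)\text{ for }p\mid h & 1+5(p-1)p^{-2} & 1+(p-1)p^{-2}\\
\alpha_p(h)\text{ for }p\nmid h & 1-5p^{-2}-4\lambda p^{-3/2} & 1-p^{-2}\\
\beta_p(h)\text{ for }p\nmid h & 1-5p^{-2}-4\lambda p^{-3/2} & 1-4p^{-1}-p^{-2}-4i\lambda p^{-3/2}
\end{array}
\]
Then, as $n\to\infty$,
\[
1+\frac1{F(X_{r,T})}=\frac{\Phi_{r,T}(\alpha,\beta)}{T^2}+O(n^{-1/2+\e}).
\]
\end{theorem}

In each of these formulas a prime factor $p$ has an effect of order $1/p$, and these effects accumulate. We can avoid this by treating the primes two at a time. For each $k$ and each odd residue class modulo~$4$, list in increasing order the prime factors of $n$ that lie in this class and in $(2^k,2^{k+1})$. Pair the first with the second, the third with the fourth, and so on. Let $\one_d$ be the indicator function of the multiples of $d$, write $\chi_m:=\leg{\,\cdot\,}{m}$, and put
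\begin{equation}
x_p:=\chi_p+\one_p,\qquad y_{pq}:=\chi_{pq}+\one_p-\one_q+\one_{pq}\quad(p<q).   \label{eqn:blocks}
\end{equation}
Define
\[
Y(z):=\sum_{j=0}^{n-1}\bigg(\prod_{\text{pairs }p<q}y_{pq}(j)\prod_{p\text{ unpaired}}x_p(j)\bigg)z^j.
\]
Then $Y_{r,T}$ is a completion of $J_{r,T}$.

\begin{theorem}
\label{thm:Y}
As $n\to\infty$,
\[
\frac1{F(Y_{r,T})}=\frac1{g(r,T)}+O\big(p_n^{-1}+n^{-1/2+\e}\big).
\]
\end{theorem}

Thus explicit completions attain the values $6$ and $6.342\dots$ as soon as $p_n\to\infty$, however slowly, and even if $\rho\to0$. We next give the exact range of validity of Theorem~\ref{thm:js}.

\begin{theorem}
\label{thm:iff}
Let $n\to\infty$ through an arbitrary infinite set of odd square-free integers. Each of the statements {\rm(a)}, {\rm(b)}, {\rm(c)}, {\rm(d)} of Theorem~\ref{thm:js} holds for all real $r$ if and only if
\[
\phi(n)/n\to1.
\]
Under this condition, all four statements remain true for every $T>0$ when $J_r$, $X_r$, and $f(r)$ are replaced by $J_{r,T}$, $X_{r,T}$, and $g(r,T)$.
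\end{theorem}

This leaves the question of how large the merit factor of a completion can be in general. The answer is again governed by $\phi(n)/n$.

\begin{theorem}
\label{thm:best}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item For all $n$ and $r$, we have $F_n^*(r)\le C\,(n/\phi(n))^2$.
\item Let $0<\delta\le1$. If $\phi(n)/n\le\delta$ and $n$ is sufficiently large in terms of $\delta$, then $F_n^*(r)\ge c/\delta$ for all $r$.
\end{enumerate}
In particular, for each real $r$, we have $F_n^*(r)\to\infty$ if and only if $\phi(n)/n\to0$.
\end{theorem}

Hence every given merit factor is exceeded by completions of $J_r$ for a set of $n$ of positive density, while no completion has merit factor beyond $O((\log\log n)^2)$. We have not closed the gap between the exponents $1$ and $2$ in Theorem~\ref{thm:best}.

The six theorems are proved in order in Sections~\ref{sec:J} to~\ref{sec:best}. Theorem~\ref{thm:flat} is used only for Theorem~\ref{thm:best}~(ii) and for one case of the implication from (d) to $\phi(n)/n\to1$.

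We end the section with a comparison to earlier work. Statement (a) was proved by Borwein and Choi~\cite{BC} when $n^\e/p_n\to0$, and in~\cite{JS} when $(\log n)^3/p_n\to0$. Jedwab, Katz, and Schmidt~\cite[Thm.~2.3]{JKS2} proved that $F(X_{r,T})\to g(r,T)$ when $\max(4^{\w(n)}(\log n)^6,5^{\w(n)})/p_n\to0$. They also treated two variants of $X$ that we do not consider. The sequences $y_{pq}$ are the modified Jacobi sequences, whose merit factor was studied by Jensen, Jensen, and H{\o}holdt~\cite{JJH}. Xiong and Hall~\cite{XH1}, \cite{XH2} studied further completions for fixed $\w(n)$. The hypotheses of all these results force $\phi(n)/n\to1$.

As for methods, the reduction of an $L_4$ norm to complete character sums comes from~\cite{HJ} and~\cite{JKS1}. The expansion of a polynomial around the $n$th roots of unity was applied to Fekete polynomials in~\cite{CGPS} and~\cite{KLM}. Lemma~\ref{lem:phase} is in the spirit of work on the phase of ultraflat polynomials, such as~\cite{Erdelyi}.

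\section{Preliminary Results}

We use the standard facts that $C^{\w(n)}=O(n^\e)$ for fixed $C$, that $1/\rho=O(\log\log n)$, and that among $t$ consecutive integers there are $\rho t+O(2^{\w(n)})$ coprime to $n$. For a Littlewood polynomial $A$ of length $t$ we have
\begin{equation}
1/F(A)=t^{-2}\,\bignorm{\abs A^2-t}_2^2.   \label{eqn:F}
\end{equation}
A sum $S$ of complex numbers with independent random signs satisfies $\E\abs S^4\le3(\E\abs S^2)^2$. Hence each set of $N$ exponents is the support of a polynomial $W$ with nonzero coefficients $\pm1$ and
\begin{equation}
\norm W_4^4\le3N^2.   \label{eqn:fill}
\end{equation}

We write $\E_k$ for the mean of a periodic function of the integer $k$. For a function $a$ of period $m$, put $\hat a(k):=m^{-1/2}\sum_{j=0}^{m-1}a(j)e(jk/m)$. For odd square-free $m$, the evaluation of Gauss sums gives $\hat\chi_m=\tau_m\chi_m$, where $\tau_m=1$ for $m\equiv1\pmod4$ and $\tau_m=i$ otherwise. Also
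\begin{equation}
\E_k\chi_p(k)\chi_p(k+h)=-1/p\quad\text{for $p\nmid h$}.   \label{eqn:corr}
\end{equation}

By a theorem of M.~Riesz~\cite[Ch.~VII, \S6]{Zygmund}, deleting from a polynomial all terms with exponents outside an interval multiplies its $L_6$ norm by at most an absolute constant. By the Marcinkiewicz--Zygmund inequality~\cite[Ch.~X, \S7]{Zygmund}, we have $\norm A_6^6=O(\E_k\abs{A(e(k/n))}^6)$ when $\deg A<n$. Every rotation of $J$ has modulus at most $n^{1/2}$ at the $n$th roots of unity. Cutting $J_{r,T}$ into pieces of length at most $n$ therefore gives
\begin{equation}
\norm{J_{r,T}}_6=O(n^{1/2}).   \label{eqn:L6}
\end{equation}

A \emph{block} is one of the functions $\chi_p$ and $x_p$, of period $p$, or a function $y_{pq}$, of period $pq$, with $p<q<2p$ and $p\equiv q\pmod4$. From~\eqref{eqn:blocks},
\begin{equation}
\hat x_p=\tau_p\chi_p+p^{-1/2},\qquad \hat y_{pq}=\chi_{pq}+(q/p)^{1/2}\one_q-(p/q)^{1/2}\one_p+(pq)^{-1/2}.   \label{eqn:hats}
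\end{equation}
For periodic $a$ and $\h=(h_1,h_2,h_3,h_4)\in\Z^4$, define
\[
\Lambda_a(\h):=\E_k\hat a(k+h_1)\hat a(k+h_2)\overline{\hat a(k+h_3)\hat a(k+h_4)},
\]
and put $\alpha_a(h):=\Lambda_a(0,h,0,h)$ and $\beta_a(h):=\Lambda_a(0,0,h,h)$. Then $\abs{\beta_a(h)}\le\alpha_a(h)\le\alpha_a(0)$. Suppose that $a$ is a product of functions $b$ with pairwise coprime periods $m_b$, whose product is $n$. Let $c_b$ be the inverse of $n/m_b$ modulo $m_b$. The Chinese remainder theorem gives $\hat a(k)=\prod_b\hat b(c_bk)$, and so
\begin{equation}
\Lambda_a(\h)=\prod_b\Lambda_b(c_b\h).   \label{eqn:CRT}
\end{equation}

All of our asymptotic formulas come from the next result.

\begin{proposition}
\label{prop:main}
Let $a$ be a product of blocks whose periods have product $n$, and let $A(z)=\sum_{j=0}^{n-1}a(j)z^j$. Then
\[
\norm{A_{r,T}}_4^4/n^2=\Phi_{r,T}(\alpha_a,\beta_a)+O(n^{-1/2+\e}).
\]
\end{proposition}

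\begin{proof}
Put $s=\lfloor nr\rfloor$, $t=\lfloor nT\rfloor$, and $D(x)=n^{-1}\sum_{j=s}^{s+t-1}e(jx/n)$. By Fourier inversion, for integer $k$ and real $x$,
\[
\big\lvert A_{r,T}\big(e((k+x)/n)\big)\big\rvert=n^{1/2}\,\bigg\lvert\sum_{\abs h<n/2}\hat a(k+h)D(x-h)\bigg\rvert.
\]
Therefore
\begin{equation}
\frac{\norm{A_{r,T}}_4^4}{n^2}=\sum_{\h}\Lambda_a(\h)\int_0^1D(x-h_1)D(x-h_2)\overline{D(x-h_3)D(x-h_4)}\,dx,   \label{eqn:expand}
\end{equation}
where each $\abs{h_i}<n/2$. Since $\abs{D(x)}\le\min(T,1/\abs{n\sin(\pi x/n)})$, the integral is $O(\prod_i(1+\abs{h_i})^{-1})$.

Call $\h$ \emph{diagonal} if its entries form two equal pairs. This happens exactly when at least two of
\[
u_1=h_1+h_2-h_3-h_4,\qquad u_2=h_1-h_2+h_3-h_4,\qquad u_3=h_1-h_2-h_3+h_4
\]
vanish, and the same holds modulo each odd prime.

\emph{The nondiagonal terms.} If $\h$ is not diagonal modulo $p$, then $\prod_i(k+h_i)$ is not a square as a polynomial in $k$ over the field with $p$ elements. Weil's bound~\cite[Thm.~5.41]{LN} then gives $\abs{\Lambda_{\chi_p}(\h)}\le3p^{-1/2}$. For a block $b$ of period $m$, we see from~\eqref{eqn:hats} that $\abs{\hat b-\hat\chi_m}$ is at most $2$ and has mean at most $3m^{-1/2}$, so that $\Lambda_b=\Lambda_{\chi_m}+O(m^{-1/2})$. Hence~\eqref{eqn:CRT} gives
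\[
\abs{\Lambda_a(\h)}\le C^{\w(n)}\big(d(\h)/n\big)^{1/2},
\]
where $C$ is absolute and $d(\h)$ is the product of the primes $p\mid n$ modulo which $\h$ is diagonal. In particular $\alpha_a(0)=O(n^\e)$.

If $\h$ is not diagonal, then two of the $u_i$ are nonzero and $d(\h)$ divides their product. Thus $d(\h)^{1/2}\le\gcd(n,u_i)$ for some $i$ with $u_i\ne0$. Fix $i$ and $d\mid n$. If $u_i$ is a nonzero multiple of $d$, then some entry of $\h$ has modulus at least $d/4$, and its class modulo $d$ is determined by the other three entries. The sum of $\prod_j(1+\abs{h_j})^{-1}$ over these $\h$ is therefore $O(d^{-1}(\log n)^4)$. Multiplying by $d$ and summing over $i$ and $d\mid n$, we find that the nondiagonal terms contribute $O(n^{-1/2+\e})$ to~\eqref{eqn:expand}.

\emph{The diagonal terms.} Put $T'=t/n$. By Parseval's identity and Poisson summation,
\[
I(h):=\int_0^n\abs{D(x)D(x-h)}^2dx=\frac1{n^3}\sum_{j\in\Z}(t-\abs j)_+^2\,e(jh/n)=\sum_{h'\equiv h\ (\mathrm{mod}\ n)}w_{T'}(h'),
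\]
where $w_{T'}(0)=2T'^3/3$. Moreover $D(x)^2=e((2s+t-1)x/n)\abs{D(x)}^2$, and $\Lambda_a$ is invariant under a common shift of its four arguments. The diagonal terms therefore sum to
\[
\alpha_a(0)I(0)+\sum_{h=1}^{n-1}I(h)\Big(2\alpha_a(h)+\beta_a(h)\,e\big((2s+t-1)h/n\big)\Big).
\]
This is $\Phi_{r',T'}(\alpha_a,\beta_a)+O(\alpha_a(0)n^{-2})$ with $r'=(s-\frac12)/n$, where the error comes from the nonzero multiples $h'$ of $n$. Both $r'-r$ and $T'-T$ are $O(1/n)$, while $w_T(h)$ and its derivative in $T$ are $O(h^{-2})$. Replacing $(r',T')$ by $(r,T)$ thus costs $O\big(\alpha_a(0)\sum_{h\ge1}h^{-2}\min(1,h/n)\big)=O(n^{-1+\e})$.
\end{proof}

The last two lemmas concern polynomials of large merit factor. The first says that their phase is locally almost linear. For a function $\psi$ on $\R$, write
\[
\Delta(\psi):=\int_\R\frac{(\abs{\psi(x)}^2-1)^2}{1+x^2}\,dx.
\]

\begin{lemma}
\label{lem:phase}
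For each $\e>0$ there is an $\eta>0$ with the following property. Let $\psi(x)=\sum_jc_je(\lambda_jx)$ be a finite sum with all $\lambda_j$ in a real interval of length $1$, and suppose that $\Delta(\psi)\le\eta$. Then there are a real $\lambda$ and a complex $c$ with $\abs c=1$ such that $\abs{\psi(x)-c\,e(\lambda x)}\le\e(1+x^2)$ for all real $x$.
\end{lemma}

\begin{proof}
We may take the interval to be $[0,1]$. Suppose that there is a sequence of counterexamples $\psi$ with $\Delta(\psi)\to0$. Let $v$ be smooth, compactly supported, and equal to $1$ on $[0,1]$, and put $\kappa(z)=\int v(y)e(zy)\,dy$. For complex $z$ we have $\psi(z)=\int\psi(x)\kappa(z-x)\,dx$ and $\kappa(z)=O((1+\abs z)^{-2}e^{C\abs{\Im z}})$, where $C$ is a constant. Since $\int\abs{\psi(x)}^2(1+x^2)^{-1}dx$ is bounded, the Cauchy--Schwarz inequality gives
\begin{equation}
\psi(z)=O\big((1+\abs z)e^{C\abs{\Im z}}\big).   \label{eqn:growth}
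\end{equation}
By Montel's theorem, a subsequence converges locally uniformly to an entire function $\psi_0$ of exponential type with $\abs{\psi_0}=1$ on $\R$. Then $\psi_0(z)\overline{\psi_0(\bar z)}=1$ for all $z$, so $\psi_0$ has no zeros. Hadamard's theorem gives $\psi_0(z)=c\,e(\lambda z)$, where $\abs c=1$ and $\lambda$ is real. Far enough along the subsequence, the required inequality holds for large $\abs x$ by~\eqref{eqn:growth}, and for the remaining $x$ by uniform convergence. This is a contradiction.
\end{proof}

We deduce that the pieces of a flat polynomial can be moved independently of one another without destroying flatness.

\begin{lemma}
\label{lem:pieces}
Fix a positive integer $K$. For each $N$ there are Littlewood polynomials $B_0,\dots,B_{K-1}$ of length $N$ such that the following holds as $N\to\infty$, uniformly in $c_i\in\{0,\pm1\}$ and in integers $j_i\ge0$ and $m\ge1$. The polynomial $G(z)=\sum_ic_iz^{j_i}B_i(z^m)$ satisfies
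\[
\norm G_4^4=\Big(\sum_ic_i^2+o(1)\Big)KN^2,
\]
and if no $c_i$ is zero, then $\bignorm{\abs G^2-KN}_2=o(N)$.
\end{lemma}

\begin{proof}
Let $L=KN$, take $P(z)=\sum_ja_jz^j$ from Theorem~\ref{thm:flat}, and define the $B_i$ by $P(z)=\sum_iz^{iN}B_i(z)$. We have $\bignorm{\abs P^2-L}_2^2=\norm P_4^4-L^2=o(L^2)$. We claim that
\begin{equation}
\norm{B_iB_k}_2=o(N)\quad\text{for $i\ne k$}.   \label{eqn:disjoint}
\end{equation}

Put $\psi_\theta(x)=L^{-1/2}P(e(\theta+x/L))$, so that $\int_0^1\Delta(\psi_\theta)\,d\theta\to0$. For a function $v$ on $\R$, put $P_v(z)=\sum_jv(j/L)a_jz^j$. If $v$ is fixed, smooth, and compactly supported, with Fourier transform $\hat v$, then
\[
L^{-1/2}P_v(e(\theta))=\int_\R\hat v(x)\psi_\theta(x)\,dx.
\]
This is bounded uniformly in $\theta$ and $L$. By Lemma~\ref{lem:phase}, outside a set of $\theta$ of measure $o(1)$ it equals $c\,v(\lambda)+o(1)$, where $c$ and $\lambda$ do not depend on $v$. Hence $\norm{P_vP_{v'}}_2=o(L)$ for any two such functions $v,v'$ with disjoint supports.

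Let $I_i$ be the indicator function of $[i/K,(i+1)/K)$. Given small $\eta>0$, choose a smooth unimodal $v_i$ with values in $[0,1]$, supported in the interior of this interval, and equal to $1$ on a subinterval of length $1/K-\eta$. Each $v_i$ is an average of indicator functions of intervals, so Riesz's theorem shows that $P_{I_i}$ and $P_{v_i}$ have $L_6$ norm $O(L^{1/2})$. Their difference $H$ satisfies $\norm H_2^2\le\eta L+2$, and so $\norm H_4^4\le\norm H_2\norm H_6^3=O(\eta^{1/2}L^2)$ for large $L$. Thus $\norm{P_{I_i}P_{I_k}}_2=O(\eta^{1/8}L)+o(L)$, and letting $\eta\to0$ proves~\eqref{eqn:disjoint}.

By~\eqref{eqn:disjoint}, the function $\abs{G(z)}^2-\sum_ic_i^2\abs{B_i(z^m)}^2$ has $L_2$ norm $o(N)$. The case $G=P$ gives $\bignorm{\sum_i\abs{B_i}^2-L}_2=o(N)$, which proves the second assertion. Integrating against $\abs{B_i}^2$ and using~\eqref{eqn:disjoint} again gives $\norm{B_i}_4^4=LN+o(N^2)$, and the first assertion follows.
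\end{proof}

\section{Proof of Theorem~\ref{thm:J}}
\label{sec:J}

For $a=\chi_n$, both $\alpha_a(h)$ and $\beta_a(h)$ equal the density of the $k$ for which $k(k+h)$ is coprime to $n$. This density is $\sigma_n(h)$, so the first formula follows from Proposition~\ref{prop:main}. For $T=1$, identity~\eqref{eqn:Phi11} reads
\[
\sum_{h\ne0}\frac{2+e(2rh)}{\pi^2h^2}=\frac13+\frac1{f(r)}.
\]
We obtain~\eqref{eqn:divisor} by substituting
\[
\sigma_n(h)=\prod_{p\mid n}\bigg(1-\frac2p+\frac{\one_p(h)}p\bigg)=\sum_{d\mid n}\frac{\one_d(h)}d\prod_{p\mid n/d}\bigg(1-\frac2p\bigg)
\]
in the definition of $\Phi_{r,1}$ and applying this identity with $dr$ in place of $r$.\qed

\medskip
We record two special cases. Put $\Pi=\prod_{p\mid n}(1-2p^{-1}+p^{-3})$. Since $f(0)=\frac32$ and $f(d/4)=6$ for odd $d$,
\begin{equation}
\Phi_{0,1}(\sigma_n,\sigma_n)=\tfrac23\rho+\Pi,\qquad\Phi_{1/4,1}(\sigma_n,\sigma_n)=\tfrac23\rho+\tfrac12\Pi,\qquad\rho^3\le\Pi\le\rho^2,   \label{eqn:special}
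\end{equation}
where the inequalities hold factor by factor.

\section{Proof of Theorem~\ref{thm:random}}

Write $t=\lfloor nT\rfloor$, $H=J_{r,T}$, and $A=H+V$, so that $V$ has $N=t-\norm H_2^2$ independent random signs as its nonzero coefficients. Put $S(z)=\E V(z)^2$, which satisfies $\norm S_2^2=N$. On the unit circle,
\[
\E\abs A^4=\abs H^4+4N\abs H^2+2\Re\big(\overline H^{\,2}S\big)+2N^2+\abs S^2-2N.
\]
Integrating and using~\eqref{eqn:L6}, we get
\[
\E\norm A_4^4=\norm H_4^4+2t^2-2\norm H_2^4+O(n^{3/2}).
\]
Reversing the sign of the coefficient of $z^j$ changes $\norm A_4^4$ by $O(\abs{b_j}+n)$, where $b_j$ is the $j$th Fourier coefficient of $\abs A^2A$. We have $\sum_j\abs{b_j}^2=\norm A_6^6$, and $\E\norm A_6^6=O(n^3)$ by~\eqref{eqn:L6} and Khintchine's inequality. The Efron--Stein inequality~\cite[Thm.~3.1]{BLM} bounds the variance of a function of independent signs by the expected sum of the squares of these changes. Hence $\norm A_4^4$ has variance $O(n^3)$. The theorem follows from Chebyshev's inequality, together with $\norm H_2^2=\rho t(1+O(n^{-1+\e}))$.\qed

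\section{Proof of Theorem~\ref{thm:X}}

The coefficient sequence of $X$ is $\prod_{p\mid n}x_p$. By Proposition~\ref{prop:main} and~\eqref{eqn:CRT}, it suffices to evaluate $\alpha_{x_p}$ and $\beta_{x_p}$ at $ch$, where $c$ is the inverse of $n/p$ modulo $p$. Note that $\chi_p(ch)=\lambda$.

Put $U=1/p-\one_p$. By~\eqref{eqn:hats}, for $p\equiv1\pmod4$ we have
\[
\abs{\hat x_p}^2=\hat x_p^2=1+U+2p^{-1/2}\chi_p,
\]
and for $p\equiv3\pmod4$ we have
\[
\abs{\hat x_p}^2=1+U,\qquad\hat x_p^2=-(1-2/p)-U+2ip^{-1/2}\chi_p.
\]
The functions $U$ and $\chi_p$ have mean zero and are orthogonal, and their mean squares are $(p-1)/p^2$ and $(p-1)/p$. This gives the first row of the table. For $p\nmid h$ we have
\[
\E_kU(k)U(k+h)=-p^{-2}\qquad\text{and}\qquad\E_kU(k)\chi_p(k\pm h)=-\chi_p(\pm h)/p,
\]
which with~\eqref{eqn:corr} give the other two rows.\qed

\section{Proof of Theorem~\ref{thm:Y}}
\label{sec:Y}

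Let $b=y_{pq}$ be a block. By~\eqref{eqn:hats}, $\hat b$ is real, and by Parseval's identity $\hat b^2-1$ has mean zero. Hence $\alpha_b=\beta_b$ and $\abs{\alpha_b(h)-1}\le\E_k(\hat b(k)^2-1)^2$. Again by~\eqref{eqn:hats}, $\hat b(k)^2-1$ is $O(1/p)$ if $k$ is coprime to $pq$, is $O((q-p)/p)$ for the $p+q-2$ residues divisible by exactly one of $p$ and $q$, and is $O(1)$ for $k=0$. Since $p<q<2p$, we obtain
\[
\alpha_b(h)=\beta_b(h)=1+O\bigg(\frac1{p^2}+\frac{(q-p)^2}{p^3}\bigg)=1+O\bigg(\frac1p-\frac1q\bigg).
\]
If instead $b=x_p$ or $b=\chi_p$, then $\alpha_b$ and $\beta_b$ are $1+O(1/p)$ by the preceding sections.

Now apply the pairing procedure to any finite set of odd primes, all at least $y$. Each interval $(2^k,2^{k+1})$ contains at most two unpaired primes, and the intervals $[p,q]$ belonging to pairs in one class modulo $4$ are disjoint. Therefore
\begin{equation}
\sum_{p\text{ unpaired}}\frac1p+\sum_{\text{pairs }p<q}\bigg(\frac1p-\frac1q\bigg)=O(1/y).   \label{eqn:telescope}
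\end{equation}
Let $a$ be the product of $y_{pq}$ over the pairs and of either $x_p$ or $\chi_p$ over the unpaired primes. By~\eqref{eqn:CRT} and~\eqref{eqn:telescope}, uniformly in $h$,
\begin{equation}
\alpha_a(h)=1+O(1/y)\qquad\text{and}\qquad\beta_a(h)=1+O(1/y).   \label{eqn:paired}
\end{equation}
Take $y=p_n$ and apply Proposition~\ref{prop:main} and~\eqref{eqn:Phi11}.\qed

\section{Proof of Theorem~\ref{thm:iff}}

The condition $\rho\to1$ is equivalent to $\sum_{p\mid n}1/p\to0$. Suppose first that it holds. Then the functions $\sigma_n$, $\alpha$, $\beta$ in Theorems~\ref{thm:J} and~\ref{thm:X} tend to $1$ uniformly. So (a), (b), and (c) follow for every $T$ from Theorems~\ref{thm:J} to~\ref{thm:X} and~\eqref{eqn:Phi11}. If $J_{r,T}+V$ is a completion, then $\norm V_2^2=o(n)$. The inequality $\abs{a+b}^4\ge\abs a^4-4\abs a^3\abs b$ and~\eqref{eqn:L6} give
\[
\norm{J_{r,T}+V}_4^4\ge\norm{J_{r,T}}_4^4-4\norm{J_{r,T}}_6^3\norm V_2=\norm{J_{r,T}}_4^4-o(n^2),
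\]
which proves (d). It remains to show that each of the four statements forces $\rho\to1$.

\medskip
\emph{Statements {\rm(a)} and {\rm(b)}.} By Theorem~\ref{thm:J} and~\eqref{eqn:special},
\[
\frac1{F(J_{1/4})}\ge\frac2{3\rho}+\frac\rho2-1+o(1)\ge\frac16+\frac{1-\rho}6+o(1).
\]
So (a) forces $\rho\to1$. By Theorem~\ref{thm:random}, a random completion $A$ of $J_{1/4}$ then satisfies $1/F(A)\ge\frac16+\frac56(1-\rho^2)+o(1)$ with probability tending to $1$. So (b) also forces $\rho\to1$.

\medskip
\emph{Statement {\rm(c)}.} Let $\alpha$ and $\beta$ be as in Theorem~\ref{thm:X}. From $\abs{\beta(h)}\le\alpha(h)\le\alpha(0)$ we have $\frac23\alpha(0)\le\Phi_{r,1}(\alpha,\beta)\le\frac53\alpha(0)$. If (c) holds for all $r$, then $\alpha(0)$ is therefore bounded, and bounded convergence gives
\[
\tfrac23\big(\alpha(0)+\min_h\alpha(h)\big)\le\int_0^1\Phi_{r,1}(\alpha,\beta)\,dr\to\int_0^1\Phi_{r,1}(1,1)\,dr=\tfrac43.
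\]
Write $\alpha_p(0)=1+a_p$ and $\min_h\alpha_p(h)=1-b_p$, so that $a_p>0$ and $0<b_p<1$. By the table, $p(a_p-b_p)$ equals $5-10/p-4p^{-1/2}$ for $p\equiv1\pmod4$ and $1-2/p$ for $p\equiv3\pmod4$. It is at least $\frac13$ in both cases. Hence
\[
\alpha(0)+\min_h\alpha(h)\ge2+\sum_{p\mid n}(a_p-b_p)\ge2+\frac13\sum_{p\mid n}\frac1p,
\]
and so $\rho\to1$.

\medskip
\emph{Statement {\rm(d)}.} Suppose that $\rho\to\delta<1$ along a subsequence. We show that (d) fails for $r=0$, by choosing the free coefficients to have the symmetry opposite to that of $J$.

Let $m>1$ be a divisor of $n$ such that all prime factors of $n/m$ are at least $y$. Both $m$ and $y$ are specified below. Put $\mu=\rho(m)$ and $\nu=1-\mu$. Apply the pairing procedure to the prime factors of $n/m$, and let
\[
a=\chi_m\prod_{\text{pairs }p<q}y_{pq}\prod_{p\text{ unpaired}}\chi_p,\qquad Z(z)=\sum_{j=0}^{n-1}a(j)z^j.
\]
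The function $a$ agrees with $\chi_n$ wherever $\chi_n\ne0$. It vanishes when $\gcd(j,m)>1$, and by~\eqref{eqn:telescope} at only $O(n/y)$ further residues. We have $\norm Z_2^2\le\mu n$, and Proposition~\ref{prop:main} with~\eqref{eqn:CRT}, \eqref{eqn:paired}, and~\eqref{eqn:special} gives
\[
\norm Z_4^4/n^2\le\tfrac23\mu+\mu^2+O(1/y)+o(1).
\]

Put $\varsigma=\chi_n(-1)$. Each $y_{pq}$ is even and $a(0)=0$, so $z^nZ(1/z)=\varsigma Z(z)$. Let $W$ be a random polynomial whose coefficients are $\pm1$ at all but $o(n)$ of the exponents $j$ with $0<j<n/2$ and $\gcd(j,m)>1$, and zero elsewhere. Put $V(z)=W(z)-\varsigma z^nW(1/z)$. Then $z^nV(1/z)=-\varsigma V(z)$, and so on the unit circle
\begin{equation}
\abs{Z+V}^2=\abs Z^2+\abs V^2,\qquad\abs V^2=2\abs W^2-2\varsigma\Re(z^{-n}W^2).   \label{eqn:parity}
\end{equation}
Suppose that, for some $\kappa\le3$,
\begin{equation}
\bignorm{\E\abs V^2-\nu n}_2=o(n)\qquad\text{and}\qquad\E\norm V_4^4\le(\kappa\nu^2+o(1))n^2.   \label{eqn:need}
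\end{equation}
Then $\E\norm{Z+V}_4^4\le\norm Z_4^4+(2\mu\nu+\kappa\nu^2+o(1))n^2$. Choose $W$ for which $\norm{Z+V}_4^4$ is at most its mean, and use~\eqref{eqn:fill} to fill in the $O(n/y)+o(n)$ remaining zero coefficients. This gives a completion of $J$, and by the triangle inequality
\begin{equation}
1/F_n^*(0)\le\tfrac23-\tfrac23\nu+(\kappa-1)\nu^2+O(y^{-1/2})+o(1),   \label{eqn:gain}
\end{equation}
with an absolute implied constant. Recall that $1/f(0)=\frac23$. After passing to a further subsequence, we are in one of two cases.

In the first case $p_n\to\infty$. Take $y=p_n$. By adjoining prime factors of $n$ one at a time, choose $m$ so that $\nu\to\nu_0:=\min(\frac16,\frac{1-\delta}2)$. Give $W$ independent random signs at all permitted exponents. Then $\E\abs W^2=(\nu n-1)/2$ and $\norm{\E W^2}_2\le n^{1/2}$, and $\E\abs V^4\le3(\E\abs V^2)^2$. So~\eqref{eqn:need} holds with $\kappa=3$, and~\eqref{eqn:gain} gives $1/F_n^*(0)\le\frac23-\frac13\nu_0+o(1)$.

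In the second case $p_n=p$ is constant. Fix $y\ge p$, and let $m$ be the product of the prime factors of $n$ up to $y$. We may assume that $m$ is constant, and we have $\nu\ge1/p$. Let $j_0,\dots,j_{K-1}$ be the $K=\nu m$ integers in $[1,m]$ not coprime to $m$. Apply Lemma~\ref{lem:pieces} with $N=\lfloor n/(2m)-2n^{1/2}\rfloor$, and put
\[
G(z)=\sum_iz^{j_i}B_i(z^m),\qquad W(z)=z^{mu}G(z),
\]
where $u$ is a uniformly random integer in $[0,n^{1/2})$. Then $W$ has the required support, and $\bignorm{\abs G^2-\nu n/2}_2=o(n)$. The function $\E z^{2mu}$ is bounded by $1$ and has $L_2$ norm $o(1)$. Therefore $\norm{\E W^2}_2=o(n)$, which gives the first part of~\eqref{eqn:need}. Since $z^{-n}W^2$ contains only negative powers of $z$, we find from~\eqref{eqn:parity} that
\[
\norm V_4^4=(\nu n)^2+2\norm W_4^4+o(n^2)=\big(\tfrac32\nu^2+o(1)\big)n^2.
\]
So we can take $\kappa=\frac32$, and~\eqref{eqn:gain} gives $1/F_n^*(0)\le\frac23-\frac1{6p}+O(y^{-1/2})+o(1)$. Choosing $y$ large in terms of $p$ completes the proof.\qed

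\section{Proof of Theorem~\ref{thm:best}}
\label{sec:best}

The idea for the upper bound is that a flat completion must reproduce the Gauss sums at the primitive $n$th roots of unity, and that this is incompatible with Lemma~\ref{lem:phase}.

\begin{proof}[Proof of Theorem~\ref{thm:best}~{\rm(i)}]
Suppose for a contradiction that there is a sequence of triples $(n,r,A)$, with $A$ a completion of $J_r$, along which $\rho^2F(A)\to\infty$. Then $n\to\infty$, so the largest prime factor of $n$ tends to infinity. Write $\chi=\chi_n$ and
\[
\psi(x)=\overline{\tau_n}\,n^{-1/2}e(\lfloor nr\rfloor x/n)\,A(e(x/n)).
\]
For integer $k$, the difference $\psi(k)-\chi(k)$ is a linear combination of the functions $e(jk/n)$ with $\gcd(j,n)>1$. Each of these has period $n/p$ for some $p\mid n$. By the Chinese remainder theorem it follows that
\begin{equation}
\E_k\big(\psi(k+\ell)-\chi(k+\ell)\big)\prod_{p\mid n}v_p(k)=0\quad\text{for all $\ell\in\Z$},   \label{eqn:orth}
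\end{equation}
whenever each $v_p$ has period $p$ and mean zero.

We next construct a weight. For $p\in\{3,5\}$, put $\gamma_p=\frac p{p-1}\chi_p^2$. For $p\ge7$ and $a,b\in\{-1,+1\}$, we find from~\eqref{eqn:corr} that the number of residues $k$ with $\chi_p(k)=a$ and $\chi_p(k+15)=b$ is
\[
N_{ab}=\tfrac14\big(p-2-a\chi_p(-15)-b\chi_p(15)-ab\big)>0.
\]
Put $\gamma_p(k)=p/(4N_{ab})$ for these $k$, and $\gamma_p(0)=\gamma_p(-15)=0$. For every $p$, the function $\gamma_p$ has mean $1$, and both $\gamma_p(k)\chi_p(k)$ and $\gamma_p(k)\chi_p(k+15)$ have mean zero. For $p\ge7$ we have $\gamma_p=1+O(1/p)$ apart from its two zeros, so
\[
\E_k\gamma_p(k)^2=1+\E_k(\gamma_p(k)-1)^2=1+2/p+O(p^{-2}).
\]
Thus $\gamma=\prod_{p\mid n}\gamma_p$ has mean $1$ and mean square $O(\rho^{-2})$.

Let $k$ be a random residue modulo $n$ with density $\gamma$, and denote expectation for this distribution by $\E'$. Then $\chi(k)^2=\chi(k+15)^2=1$, and~\eqref{eqn:orth} gives
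\begin{gather}
\E'\chi(k)\psi(k)=\E'\chi(k+15)\psi(k+15)=1,   \label{eqn:one}\\
\E'\chi(k)\psi(k+30)=\E'\chi(k)\chi(k+30)\to0.   \label{eqn:zero}
\end{gather}
For the limit, note that the second expectation in~\eqref{eqn:zero} is a product over $p\mid n$ of factors of modulus at most $1$, and the factor at the largest prime $p$ is $O(1/p)$ by~\eqref{eqn:corr}.

By~\eqref{eqn:F} we have $n^{-1}\int_0^n(\abs{\psi(x)}^2-1)^2dx=1/F(A)$. Each class modulo $n$ contains at most two frequencies of $\abs A^2-n$, and $\sum_{k\in\Z}(1+(x-k)^2)^{-1}\le5$. Hence
\[
\E_k\big(\abs{\psi(k)}^2-1\big)^2\le2/F(A)\qquad\text{and}\qquad\E_k\Delta\big(\psi(k+\cdot\,)\big)\le5/F(A).
\]
Since $\rho^2F(A)\to\infty$, the Cauchy--Schwarz inequality now gives, for each integer $\ell$,
\begin{equation}
\E'\big\lvert\abs{\psi(k+\ell)}^2-1\big\rvert\to0\qquad\text{and}\qquad\E'\Delta\big(\psi(k+\cdot\,)\big)^{1/2}\to0.   \label{eqn:small}
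\end{equation}
By the first limit and~\eqref{eqn:one}, for $\ell\in\{0,15\}$ we have
\[
\E'\abs{\psi(k+\ell)-\chi(k+\ell)}^2=\E'\abs{\psi(k+\ell)}^2-1\to0.
\]
By the second limit and Lemma~\ref{lem:phase}, $\psi(k)\psi(k+30)-\psi(k+15)^2\to0$ in probability. Therefore $\chi(k)\psi(k+30)\to1$ in probability. This variable has bounded second moment by~\eqref{eqn:small}, so its expectation tends to $1$, contradicting~\eqref{eqn:zero}.
\end{proof}

For the lower bound we overwrite a small proportion of the coefficients of a flat polynomial. The difficulty is to make the discarded part small in the $L_4$ norm. For a polynomial $H$ with real coefficients $h_j$, and for $\ell\in\Z$, $d\in\Z^2$, and $\xi\in(\R/\Z)^2$, put
\[
R_{H,\ell}(d):=\sum_jh_jh_{j+d_1}h_{j+d_2}h_{j+d_1+d_2+\ell},\qquad\Theta_{H,\ell}(\xi):=\sum_{d}R_{H,\ell}(d)\,e(d\cdot\xi).
\]
Then $\Theta_{H,\ell}(\xi)$ is the $\ell$th Fourier coefficient of
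\[
\theta\mapsto H(e(\theta-\xi_1-\xi_2))\,\overline{H(e(\theta-\xi_1))H(e(\theta-\xi_2))}\,H(e(\theta)).
\]
This shows that $\abs{\Theta_{H,\ell}(\xi)}\le\norm H_4^4$. It also shows that, if $H(z)=G(z)Q(z^L)$ with $\deg G<L$, then $\Theta_{H,0}(\xi)=\sum_{\abs\ell\le1}\Theta_{G,-\ell L}(\xi)\Theta_{Q,\ell}(L\xi)$, and so
\begin{equation}
\abs{\Theta_{H,0}(\xi)}\le\norm G_4^4\sum_{\abs\ell\le1}\abs{\Theta_{Q,\ell}(L\xi)}.   \label{eqn:Theta}
\end{equation}

\begin{lemma}
\label{lem:Q}
For each $\eta>0$ there is a Littlewood polynomial $Q$, of some length $M$, such that $\bignorm{\abs Q^2-M}_2\le\eta M$ and $\sum_dR_{Q,\ell}(d)^2\le\eta^2M^4$ for $\abs\ell\le1$.
\end{lemma}

\begin{proof}
With the notation of Lemma~\ref{lem:pieces}, take $M=KN$ and $Q(z)=\sum_ic_iz^iB_i(z^K)$, where the $c_i$ are independent random signs. Expand $\sum_dR_{Q,\ell}(d)^2$ as a sum of products of eight coefficients, indexed by $(j,j',d_1,d_2)\in[0,M)^2\times[-M,M)^2$. Such a product has mean zero unless $j$ is congruent modulo $K$ to one of the other seven subscripts. Each of these seven congruences holds for a proportion $1/K$ of the quadruples. The sum therefore has mean at most $28M^4/K$. For $K\ge84/\eta^2$, some choice of signs satisfies the second condition for all three values of $\ell$. The first condition holds for all choices of signs once $N$ is large.
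\end{proof}

\begin{lemma}
\label{lem:sieve}
Fix $\delta\in(0,1]$. Let $n\to\infty$, and let $m=o(n)$ be a divisor of $n$ with $\delta\le\rho(m)\le2\delta$. Then, for large $n$, there is a Littlewood polynomial $P$ of length $(1-o(1))n$ and at most $n-m$, together with a residue $u$ modulo $m$, such that
\[
\bignorm{\abs P^2-n}_2\le(\delta+o(1))n\qquad\text{and}\qquad\norm{P^{(u)}}_4^4\le(51\delta+o(1))n^2.
\]
Here $P^{(u)}$ consists of those terms of $P$ whose exponent $j$ satisfies $\gcd(j+u,m)=1$.
\end{lemma}

\begin{proof}
Take $Q$ and $M$ from Lemma~\ref{lem:Q} with $\eta=\delta^6$, so that $\norm Q_4^4\le2M^2$. Let $K$ be the product of the odd primes up to $4M$, and write $m=m_0m_1$ with $m_0=\gcd(m,K)$. For large $n$, every interval of length $n^{1/2}$ contains an integer coprime to $n$. So we can choose $N$ such that $L=KN$ is coprime to $m_1$ and $(1-o(1))n=LM\le n-m$. With the $B_i$ of Lemma~\ref{lem:pieces} for these $K$ and $N$, put
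\[
B(z)=\sum_{i=0}^{K-1}z^iB_i(z^K),\qquad P(z)=B(z)Q(z^L).
\]
Since $\bignorm{\abs B^2-L}_2=o(L)$ and $Q$ is fixed, the first inequality holds.

For the second, we average over the $u$ modulo $m$ that are divisible by $m_0$. Because $m_0\mid K$, the terms of $P$ with exponent coprime to $m_0$ form the polynomial $H(z)=G(z)Q(z^L)$, where $G$ is the part of $B$ with $\gcd(i,m_0)=1$. By Lemma~\ref{lem:pieces},
\[
\norm G_4^4=(\rho(m_0)+o(1))L^2.
\]
The average of $\norm{P^{(u)}}_4^4$ equals $\sum_dR_{H,0}(d)\prod_{p\mid m_1}N_p(d)$, where $N_p(d)$ is the proportion of residues modulo $p$ outside $\{0,d_1,d_2,d_1+d_2\}$. Explicitly,
\[
N_p(d)=\Big(1-\frac4p\Big)+\frac{2\cdot\one_p(d_1)+2\cdot\one_p(d_2)+\one_p(d_1+d_2)+\one_p(d_1-d_2)-3\cdot\one_p(d_1)\one_p(d_2)}p.
\]
Expanding the product expresses the average as a linear combination of sums $S(\Gamma)=\sum_{d\in\Gamma}R_{H,0}(d)$ over lattices $\Gamma$ with $m_1\Z^2\subseteq\Gamma\subseteq\Z^2$. Now $S(\Gamma)$ is the mean of $\Theta_{H,0}$ over the annihilator $\Gamma^\perp\subset(\R/\Z)^2$, and multiplication by $L$ permutes $\Gamma^\perp$. We divide the terms of the expansion into two kinds.

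A term of the first kind involves at most one of the four forms $d_1$, $d_2$, $d_1+d_2$, $d_1-d_2$. The coefficients of these terms are positive, with sum at most
\[
2\prod_{p\mid m_1}(1-2/p)+2\prod_{p\mid m_1}(1-3/p)\le4\rho(m_1)^2.
\]
For each of them, \eqref{eqn:Theta} gives $\abs{S(\Gamma)}\le6M^2\norm G_4^4$.

In every other term, two different forms are each required to be divisible by a prime exceeding $4M$. Then $\Gamma$ has no nonzero point in $(-2M,2M)^2$, so the characters $e(d\cdot\xi)$ with $d\in(-M,M)^2$ are orthogonal on $\Gamma^\perp$. The mean square of $\Theta_{Q,\ell}$ on $\Gamma^\perp$ is therefore $\sum_dR_{Q,\ell}(d)^2\le\eta^2M^4$, and~\eqref{eqn:Theta} gives $\abs{S(\Gamma)}\le3\eta M^2\norm G_4^4$. The absolute values of all coefficients sum to $\prod_{p\mid m_1}(1+5/p)\le\rho(m_1)^{-5}\le\delta^{-5}$.

Altogether the average is at most
\[
(\rho(m_0)+o(1))L^2M^2\big(24\rho(m_1)^2+3\delta\big)\le(51\delta+o(1))n^2,
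\]
and some $u$ does at least as well as the average.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:best}~{\rm(ii)}]
Let $n\to\infty$ with $\rho\le\delta$, and allow $r$ to vary with $n$. Let $n'$ be $n$ divided by its largest prime factor, so that $n'=o(n)$ and $\rho(n')\le2\delta$. Starting from $m=1$, adjoin prime factors of $n'$ until $\rho(m)\le2\delta$. Each step multiplies $\rho(m)$ by at least $\frac23$, so $\rho(m)\ge\delta$.

Take $P$ and $u$ from Lemma~\ref{lem:sieve}, and choose $v\in[0,m)$ with $v+\lfloor nr\rfloor\equiv u\pmod m$. The polynomial $z^v(P-P^{(u)})$ has degree less than $n$, and each of its exponents $j$ satisfies $\gcd(j+\lfloor nr\rfloor,m)>1$. Its support is therefore disjoint from that of $J_r$, and omits at most $(2\delta+o(1))n$ of the exponents below $n$. By~\eqref{eqn:fill}, there is a completion
\[
A=z^v(P-P^{(u)})+J_r+W
\]
of $J_r$ with $\norm W_4^4\le(12\delta^2+o(1))n^2$. Since $\sigma_n\le\rho$, Theorem~\ref{thm:J} gives $\norm{J_r}_4^4\le(\frac53\delta+o(1))n^2$.

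Put $H=A-z^vP=J_r+W-z^vP^{(u)}$. For large $n$, and with absolute implied constants, we have $\norm H_2^2=O(\delta n)$ and $\norm H_4^4=O(\delta n^2)$. Hence
\[
\norm{PH}_2^2\le n\norm H_2^2+\bignorm{\abs P^2-n}_2\,\norm H_4^2=O(\delta n^2),
\]
and so
\[
\bignorm{\abs A^2-n}_2\le\bignorm{\abs P^2-n}_2+2\norm{PH}_2+\norm H_4^2=O(\delta^{1/2}n).
\]
By~\eqref{eqn:F}, this says that $1/F(A)=O(\delta)$.
\end{proof}

\end{document}
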